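\documentclass{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,paralist}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\RO}{\textsc{Reachable Object}}
\newcommand{\sR}{\ensuremath{\mathsf{R}}}
\newcommand{\sL}{\ensuremath{\mathsf{L}}}
\newcommand{\dest}{\operatorname{dest}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{All Good Things at Once: Reachable Objects on Paths and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a market in which each of $n$ agents owns one object and neighbors in a social network swap objects when both gain.
\RO{} asks whether a given agent can eventually obtain a given object.
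Bentert, Chen, Froese, and Woeginger, and independently Huang and Xiao, answer one such question on a path in $O(n^4)$ time.
We answer all $n^2$ questions together, on paths and on cycles, in $O(n^{(3+\omega)/2+\eps})$ time, where $\omega\le 9/4$ is the exponent of Boolean matrix multiplication.
For one agent whose preference list has length~$k$, we find all reachable objects, and even all swaps in which she can ever take part, in linear time plus $O(k^{\omega+\eps})$.
The exponent~$\omega$ is optimal for finding these swaps.
It is also optimal for finding her reachable objects, unless triangles can be detected polynomially faster than Boolean matrices can be multiplied.
\end{abstract}

\section{Introduction}

In a housing market, agents own one indivisible object each and try to improve by trading.
Gourv\`es, Lesca, and Wilczynski~\cite{GLW} proposed a decentralized version in which the only trades are swaps between two neighbors in a social network who both benefit.
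Its basic decision problem is \RO{}: can some sequence of swaps bring a given object to a given agent?

The order of the swaps matters already on the path $1-2-3-4$ with the following preferences (initial objects are boxed):
\[
1: x_3\succ x_2\succ\boxed{x_1}\,,\quad
2: x_4\succ x_1\succ x_3\succ\boxed{x_2}\,,\quad
3: x_1\succ x_4\succ x_2\succ\boxed{x_3}\,,\quad
4: x_2\succ\boxed{x_4}\,.
\]
If agents $1$ and $2$ swap at once, then $x_1$ stays with agent~$2$ forever.
In contrast, the swaps $2\leftrightarrow3$, $1\leftrightarrow2$, $3\leftrightarrow4$, $2\leftrightarrow3$ bring $x_1$ to agent~$3$.

The main theorem of Bentert, Chen, Froese, and Woeginger~\cite{BCFW} solves \RO{} on paths in $O(n^4)$ time.
An agent who wants to know her best reachable object may have to ask $n$ such questions, and a description of the whole market consists of $n^2$ answers.
We show that the questions share most of their work.
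Throughout, $\eps>0$ is an arbitrary constant, and $\omega$ is the infimum of all $\mu$ such that two \emph{Boolean} $N\times N$ matrices can be multiplied in $O(N^\mu)$ time.
This is at most the usual matrix multiplication exponent, so $2\le\omega\le 9/4$~\cite{OpenAI,Pass}.
Our algorithms are deterministic and work on paths and on cycles.
\begin{compactitem}[$\bullet$]
\item We compute all objects reachable for a given agent, and all swaps in which she can take part, in $O(m+k^{\omega+\eps})$ time (Theorem~\ref{thm:agent}).
Here $m$ is the total length of the preference lists and $k\le n$ is the length of her own list.
This is linear time whenever $k\le m^{0.44}$.
\item We compute the reachable objects of \emph{all} agents in $O(n^{(3+\omega)/2+\eps})$ time, and hence in $O(n^{2.63})$ time (Theorem~\ref{thm:all}).
\item We prove lower bounds on paths (Theorem~\ref{thm:lower}).
Finding the possible swaps of one agent has exponent exactly~$\omega$.
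Finding her reachable objects is as hard as detecting a triangle, and a single question is as hard as detecting a simplicial vertex.
\end{compactitem}
We do not determine the optimal exponent for all $n^2$ questions.
We do show that matrix multiplication time for this task would yield an $O(N^{31/8+\eps})$-time algorithm for detecting a tetrahedron in a $3$-uniform hypergraph on $N$ vertices.

\paragraph{Related Work.}
Gourv\`es et al.~\cite{GLW} proved that \RO{} is NP-complete on trees and left the case of paths open.
It was settled independently by Bentert et al.~\cite{BCFW} and by Huang and Xiao~\cite{HX}.
Both algorithms guess the last object that is swapped with the target, solve one \textsc{2-SAT} formula per guess, and take $O(n^4)$ time.
Polynomial time on cycles was conjectured in~\cite{BCFW} and is worked out in~\cite{Bentert}.
Li, Plaxton, and Sinha~\cite{LPS} obtain $O(n^2)$ time on paths in a different model, in which the agents move and the objects stay.
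For the reachability of a complete assignment on a cycle, see~\cite{MB}.

We build on three ideas from~\cite{BCFW,HX}: the preferences determine where two objects can pass each other, only two options remain for each choice, and the choices interact through clauses of size two.
The use of \emph{types} is from~\cite{BCFW}.
What we add is a way to cover all guesses for all targets by a small number of formulas, and to solve the resulting subformulas together.

Detecting triangles and detecting simplicial vertices are standard sources of hardness for problems solvable in matrix multiplication time~\cite{KS,NTV}.
For tetrahedra, the brute-force exponent~$4$ was beaten only very recently~\cite{Fischer,ALPPW,CIMY}.

\subsection{Preliminaries}

Agents and objects are numbered by consecutive integers along the network, from left to right, and agent~$i$ initially holds object~$i$.
Intervals are intervals of integers.
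Every agent strictly ranks a list of objects that includes her own.
We write $y\succ_q y'$ if agent~$q$ lists both objects and strictly prefers~$y$.
After $O(m)$ preprocessing, a lazily initialized table answers such comparisons in constant time on a word RAM.

\emph{Edge~$p$} is the edge $\{p,p+1\}$.
In the \emph{swap} $(r,\ell,p)$, agent~$p$ gives object~$r$ to agent~$p+1$ and receives object~$\ell$.
The swap is \emph{rational} if $\ell\succ_p r$ and $r\succ_{p+1}\ell$.
It is \emph{feasible} if it occurs in some sequence of rational swaps that starts from the initial assignment.
An object is \emph{reachable} for an agent if she owns it initially or receives it in a feasible swap.
No agent takes back an object that she gave away, so within one sequence every object moves in only one direction.
All our notions have mirror images, obtained by exchanging left and right.

We \emph{unroll} a cycle with agents $0,\dots,n-1$ into a path on $\mathbb Z$.
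Agent~$q$ ranks object~$i$ as agent $q\bmod n$ ranks object $i\bmod n$, so copies of the same object are tied.
A swap sequence on the cycle lifts to this path by performing each swap together with its translates by multiples of~$n$.
For a cycle, \emph{feasible} means occurring in such a lift.
Every object moves fewer than $n$ steps.
Hence a feasible swap $(x,z,p)$ with $x\in[0,n)$ or $p\in[0,n)$ has $-n\le x<z\le 3n$, and our algorithms work on the finite path $[-n,3n]$.
This increases $n$, $m$, and $k$ by constant factors.

\section{Plans}

We first describe a swap sequence by the directions in which the objects move.
Lemmas~\ref{lem:plan} and~\ref{lem:pivot} recast observations from~\cite{GLW,BCFW,HX} in the form that we need.

\begin{definition}
A \emph{plan} on $[x,z]$, where $x<z$, labels every object in $[x,z]$ with \sR{} or \sL{} such that $x$ is an \sR-object and $z$ is an \sL-object.
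An \emph{inversion} is a pair $(r,\ell)$ of an \sR-object~$r$ and an \sL-object~$\ell>r$. Its edge is
\[
e(r,\ell)=r+\#\{\sL\text{-objects in }(r,\ell)\}=\ell-\#\{\sR\text{-objects in }[r,\ell)\}.
\]
The plan is \emph{valid} if $(r,\ell,e(r,\ell))$ is rational for every inversion.
Its \emph{outcome} is $(x,z,e(x,z))$.
On an unrolled cycle, the plan is \emph{periodic} if $i$ and $i+n$ have the same label whenever both lie in $[x,z]$.
\end{definition}

\begin{lemma}\label{lem:plan}
A swap is feasible on a path if and only if it is the outcome of a valid plan.
It is feasible for a cycle if and only if it is the outcome of a valid periodic plan.
Every valid plan can be executed on the (unrolled) path by swapping exactly its inversions.
\end{lemma}

\begin{proof}
Objects that move in the same direction keep their order.
So when a right-moving object~$r$ meets a left-moving object~$\ell$, it has passed exactly the left-moving objects that started between the two.
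Thus they meet at edge $e(r,\ell)$.

Consider a sequence ending with the swap $(x,z,p)$.
Every object in $(x,z)$ has been swapped with $x$ or with~$z$. Label the objects in $[x,z]$ by their directions.
For an inversion $(r,\ell)$, object~$\ell$ ends weakly left of~$z$ and $r$ ends weakly right of~$x$, so $r$ and $\ell$ were swapped.
Hence the plan is valid.
If the sequence is a lift, then the plan is periodic.

Conversely, let $\Sigma$ be the set of inversions of a valid plan.
To obtain a lift from a periodic plan, extend both the labels and $\Sigma$ periodically.
We swap only pairs from~$\Sigma$.
Among the pairs not yet swapped, take a pair $(r,\ell)$ at minimum current distance.
An object~$y$ that is currently between $r$ and $\ell$ also started between them, since equal labels keep their order, \sR-objects pass \sL-objects only from left to right, and unlabeled objects never move.
Then $(y,\ell)$ or $(r,y)$ would be a closer unswapped pair in~$\Sigma$.
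So $r$ and $\ell$ are adjacent, at edge $e(r,\ell)$, and their swap is rational.
We perform it, together with its translates in the case of a lift, and repeat.
\end{proof}

When a valid plan with outcome $(x,z,p)$ is executed, an \sR-object~$r$ and an \sL-object~$\ell$ end at the agents
\begin{equation}\label{eq:dest}
\dest(r)=p+1+\#\{\sR\text{-objects in }[x,r)\},\qquad
\dest(\ell)=p-\#\{\sL\text{-objects in }(\ell,z]\}.
\end{equation}

\begin{lemma}\label{lem:pivot}
Let $(r,\ell)$ be an inversion of a valid plan and let $e=e(r,\ell)$.
Let $\dest(\ell)\le q\le\dest(r)$, and let $q^*$ be the point of $[r,\ell]$ nearest to~$q$.
If $q^*\le e$, then all agents in $[q^*,e]$ prefer $\ell$ to~$r$.
Otherwise, all agents in $[e+1,q^*]$ prefer $r$ to~$\ell$.
Consequently, $e$ can be computed from $r$, $\ell$, and $q$ alone in $O(1+|e-q^*|)$ time.
\end{lemma}

\begin{proof}
Both objects visit every agent in $[r,\ell]\cap[\dest(\ell),\dest(r)]$, and this interval contains $e$, $e+1$, and~$q^*$.
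Its agents up to~$e$ hold $r$ before~$\ell$, and the others hold $\ell$ before~$r$.
To find~$e$, start at $q^*$, walk right if $\ell\succ_{q^*}r$ and left otherwise, and stop where the comparison changes.
\end{proof}

The next lemma is all that we need to pass from paths to cycles.

\begin{lemma}\label{lem:periodic}
Consider a valid plan on $[x,z]$ in an unrolled cycle, with $z\ge x+n$.
Then $x+n$ is an \sR-object and $z-n$ is an \sL-object.
The plan is periodic if and only if $e(x+n,z)=e(x,z-n)+n$.
\end{lemma}

\begin{proof}
Tied objects cannot form an inversion of a valid plan.
So if $i$ is an \sR-object and $i+n\le z$, then $i+n$ is an \sR-object.
This gives the first claim.
It also shows that the plan is periodic exactly when $[x,z-n]$ and $[x+n,z]$ contain equally many \sL-objects, which is the stated equation.
\end{proof}

We will have to check quickly whether an object~$\ell$ can pass a long interval of objects.
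For this purpose we push $\ell$ to the left greedily, independently of any plan.
For $y=\ell-1,\ell-2,\dots$ in this order, let
\[
\pi_\ell(y)=y+\#\{\text{obstacles of $\ell$ in }(y,\ell)\},
\]
and call $y$ an \emph{obstacle} of~$\ell$ if $(y,\ell,\pi_\ell(y))$ is not rational.

\begin{lemma}\label{lem:greedy}
Let $\ell$ be an \sL-object of a valid plan with outcome $(x,z,p)$, and let $p<y<\ell$.
\begin{compactenum}[(i)]
\item The interval $[y,\ell)$ contains at most as many obstacles of $\ell$ as \sL-objects.
\item If $y$ is an \sR-object and not an obstacle of~$\ell$, then $e(y,\ell)=\pi_\ell(y)$.
\end{compactenum}
\end{lemma}

\begin{proof}
We prove (i) by downward induction on~$y$.
It could first fail at $y$ only if the two counts agree on $(y,\ell)$ and $y$ is an \sR-object.
But then $\pi_\ell(y)=e(y,\ell)$, so $y$ is not an obstacle.

For (ii), the bound for $(y,\ell)$ gives $y\le\pi_\ell(y)\le e(y,\ell)$.
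Since $\dest(\ell)\le p<y$, Lemma~\ref{lem:pivot} applies with $q=y$, so all agents in $[y,e(y,\ell)]$ prefer $\ell$ to~$y$.
Agent $\pi_\ell(y)+1$ prefers $y$ to~$\ell$. Hence $\pi_\ell(y)\ge e(y,\ell)$.
\end{proof}

\section{All Objects for One Agent}

In this section we compute the feasible swaps over one edge.
Our main subroutine also finds swaps over nearby edges, which we use in Section~\ref{sec:all}.
We first assume that certain counts, the types, are known for all relevant objects.
We then arrange the candidates for the two objects of the outcome in trees, and solve one batch of \textsc{2-SAT} instances per pair of trees.
Finally, we show how to obtain the types.

Fix an edge~$c$, an integer $s\ge0$, a set $X$ of objects $\le c$, and a set $Z$ of objects $>c$.
Put $M=7s+3$ and $\Lambda=\log(|X|+|Z|+M)$.

\begin{definition}
In a plan on $[x,z]$ with $x\le c<z$, the \emph{left travelers} are the \sR-objects $\le c$, and the \emph{right travelers} are the \sL-objects $>c$.
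Let $a$ and $b$ be their respective numbers.
The plan is \emph{regular} if it is valid, all travelers lie in $X\cup Z$, and
\[
2s+1\le a,b\le M,\qquad |a-b|\le s.
\]
The \emph{level} $h(y)$ of an object $y\in[x,z]$ is the number of travelers in $[y,c]$ if $y\le c$, and in $(c,y]$ if $y>c$.
\end{definition}

Levels determine the edges of inversions:
\begin{equation}\label{eq:levels}
e(r,\ell)=
\begin{cases}
\ell+h(\ell)-h(r) & \text{if } r<\ell\le c,\\
c+h(\ell)-h(r) & \text{if } r\le c<\ell,\\
r+h(\ell)-h(r)-1 & \text{if } c<r<\ell.
\end{cases}
\end{equation}
In particular, the outcome of a regular plan uses the edge $p=c+b-a\in[c-s,c+s]$.

\begin{lemma}\label{lem:edge}
For each of the following cases there is an $O(M)$-time procedure that, given only $r$ and~$\ell$, returns a number that equals $e(r,\ell)$ in every regular plan in which $(r,\ell)$ is an inversion of that case:
\begin{inparaenum}[(i)]
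\item $r\ge c$;
\item $\ell\le c+1$;
\item $r\le c<\ell$ and $h(\ell)\le s+1$.
\end{inparaenum}
\end{lemma}

\begin{proof}
We use~\eqref{eq:dest} to find a suitable $q$ for Lemma~\ref{lem:pivot}.
In case~(i), take $q=c+s$. Indeed, $\dest(\ell)\le p\le c+s$ and $\dest(r)\ge p+a=c+b\ge c+s$.
Both $q^*$ and $e(r,\ell)$ lie in $[r,r+M]$.
Case~(ii) is the mirror image.
In case~(iii), take $q=c-s$. Indeed, $\dest(r)>p\ge c-s$ and $\dest(\ell)=c-a+h(\ell)\le c-s$.
Both $q^*$ and $e(r,\ell)$ lie in $[c-M,c+M]$.
So we may stop the walk after $2M+1$ steps and return an arbitrary number if it has not finished.
\end{proof}

We assume in this section that the first $M+1$ obstacles of each $\ell\in Z$ are known, and symmetrically for~$X$.
An object $\ell\in Z$ with more than $M$ obstacles in $(c+s,\ell)$ is not a traveler of any regular plan, by Lemma~\ref{lem:greedy}(i).
We delete all such objects from~$Z$, and symmetrically from~$X$.

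Suppose now that every $v\in Z$ has been given a \emph{type} $\tau(v)\in[1,M]$.
A plan \emph{respects} the types on~$Z$ if $h(v)=\tau(v)$ for all right travelers~$v$. Types on $X$ are treated in the same way.
For $c<y<v$, let $\lambda(y,v)=y+\tau(v)-1-e$, where $e$ is the number returned by Lemma~\ref{lem:edge}(i) for $(y,v)$.
By~\eqref{eq:levels}, this is the level of~$y$ in every regular plan that respects the types on $Z$ and has the inversion $(y,v)$.

\begin{lemma}\label{lem:window}
Let $Z$ be sorted by type and position.
For $v\in Z$ and $1\le j<\tau(v)$, we can compute in $O(M\Lambda)$ time a set $W(v,j)\subseteq Z\cap(c,v)$ of at most two objects of type~$j$ with the following property.
If $v$ is a traveler of a regular plan that respects the types on~$Z$, then the right traveler of level~$j$ lies in $W(v,j)$.
\end{lemma}

\begin{proof}
We do a binary search among the objects of type~$j$ in $(c,v)$.
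While at least three remain, let $y$ be a median one.
If $y$ is an \sL-object of the plan, then it is the traveler that we seek.
Otherwise its level is $\lambda(y,v)$, so the traveler lies left of~$y$ if $\lambda(y,v)\ge j$, and right of~$y$ if not.
In either case, it is safe to keep only $y$ and the candidates on the side indicated by $\lambda(y,v)$.
\end{proof}

We next show how to solve many overlapping \textsc{2-SAT} instances.
For a 2-CNF formula~$\Phi$, let $\Phi[U]$ consist of the clauses whose variables all lie in~$U$.
Fix a constant $\mu>\omega$.
Transitive closures of $N$-vertex digraphs can then be computed in $O(N^\mu)$ time~\cite{FM}.

\begin{lemma}\label{lem:batch}
Let $t$ be a constant.
Consider two rooted trees in which all leaves have depth~$t$, every node has at most $B$ children, and every node of height~$i$ owns $O(B^{i+1})$ variables.
Let $\Phi$ be a 2-CNF formula on these variables.
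In $O(B^{(t+1)\mu})$ time we can decide, for all pairs of leaves with one leaf from each tree, whether $\Phi[U]$ is satisfiable, where $U$ is the set of variables on the two root paths.
\end{lemma}

\begin{proof}
There are $O(B^{t+1})$ variables in total. Let $Y$ be the set of variables of the two roots.
If $\Phi[Y]$ is unsatisfiable, which can be tested in linear time~\cite{APT}, then all answers are negative.
Otherwise, consider the implication graph, in which a clause $(u\vee u')$ gives the arcs $\neg u\to u'$ and $\neg u'\to u$.
Let $\Phi'$ consist of all clauses $(\neg u\vee u')$ such that $u$ and $u'$ are literals outside~$Y$ and there is a path from $u$ to $u'$ whose inner vertices, if any, are $Y$-literals.
We obtain $\Phi'$ by one transitive closure and two matrix products.

Let $U'$ be a set of variables disjoint from~$Y$.
We claim that $\Phi'[U']$ is satisfiable if and only if $\Phi[U'\cup Y]$ is.
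The latter formula implies the former.
Conversely, take a solution of $\Phi'[U']$.
Let $T$ be the set of $Y$-literals that can be reached from a true $U'$-literal through $Y$-literals.
No arc leads from $T$ to a false $U'$-literal, as this would violate a clause of $\Phi'[U']$.
Likewise, $T$ contains no complementary pair, since paths $u\leadsto y$ and $u'\leadsto\neg y$ give $u\leadsto y\leadsto\neg u'$.
Make $T$ true, and set the other variables of $Y$ according to a solution of $\Phi[Y]$.
This satisfies $\Phi[U'\cup Y]$.

We now recurse with $\Phi'$ on the at most $B^2$ pairs of subtrees.
At height~$i$ there are at most $B^{2(t-i)}$ calls, each taking $O(B^{(i+1)\mu})$ time. The bound follows from $\mu>2$.
\end{proof}

Call a set of swaps \emph{sufficient} if all its members are feasible and it contains the outcome of every regular plan (for a cycle, of every regular periodic plan).

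\begin{lemma}\label{lem:typed}
Given types on $X$ and on~$Z$, we can compute a set that is sufficient for the plans respecting these types in
$O\big((|X|+M)(|Z|+M)M^{\omega-2+\eps}\Lambda\big)$ time.
\end{lemma}

\begin{proof}
Let $\mu=\omega+\eps/2$, let $t=\lceil2\mu/\eps\rceil$, and let $B=\lceil M^{1/t}\rceil$. Then $M\le B^t=O(M)$.
We describe a forest for~$Z$. The forest for $X$ is its mirror image, with \sR{} and \sL{} exchanged.

\step{The forest.}
Let $S_0=[1,B^t]$.
For $i=1,\dots,t$, cut $S_{i-1}$ into groups of $B$ consecutive members, and let $S_i$ contain from each group one type with the fewest objects.
At most $|Z|/B^i$ objects have their type in~$S_i$.
For $j\in[0,M]$, let $\lfloor j\rfloor_i$ be the largest member of $S_i\cup\{0\}$ that is at most~$j$.
Since $S_i$ meets each aligned block of $B^i$ types, we have $j-\lfloor j\rfloor_i<2B^i$.

For this forest, treat $c$ as a dummy traveler of type~$0$, and put $W(v,0)=\{c\}$ and $W(v,\tau(v))=\{v\}$.
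A \emph{chain} is a sequence $(v_0,\dots,v_t)$ with
\[
v_0\in Z\qquad\text{and}\qquad v_i\in W\big(v_{i-1},\lfloor\tau(v_{i-1})\rfloor_i\big)\quad\text{for }1\le i\le t.
\]
We also put $v_{t+1}=c$.
The nodes of height~$i$ are the distinct suffixes $(v_i,\dots,v_t)$ of chains, and the parent of a node is obtained by dropping its first entry.
There are at most $2^t(|Z|/B^i+1)$ nodes of height~$i$.

Working upward from the leaves, replace every node with $j$ children by $\lceil j/B\rceil$ copies with at most $B$ children each.
By induction on~$i$, there are still $O(|Z|/B^i+1)$ nodes of height~$i$.
In particular, there are $O(|Z|/M+1)$ trees.

\step{Pieces.}
The \emph{segment} of a node $(v_i,\dots,v_t)$ is the interval $(v_{i+1},v_i]$.
The segments on the root path of a leaf partition $(c,v_0]$.
In a nonempty segment, \emph{mark} $v_i$ and all objects that lie in some $W(v_i,j)$ with $\tau(v_{i+1})<j<\tau(v_i)$.
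The \emph{pieces} of the node are the marked objects, as singletons, and the maximal intervals of unmarked objects in its segment.
There are $O(B^{i+1})$ of them.

Every piece gets a Boolean variable that chooses a label for all its objects.
The \emph{claimed level} of a piece~$P$ is $\lambda(\min P,v_i)$ if its label is~\sR.
It is $\tau(y)$ if $P=\{y\}$ is marked and its label is~\sL.
By Lemmas~\ref{lem:edge} and~\ref{lem:window}, the forest, its pieces, and their claimed levels can be computed in $O((|Z|+M)BM\Lambda)$ time.

\step{The formula.}
For every pair of an $X$-tree and a $Z$-tree we build a 2-CNF formula with the following constraints. Constraints (a)--(c) are stated for the $Z$-tree and mirrored for the $X$-tree.
\begin{compactenum}[(a)]
\item In every nonempty segment, $\{v_i\}$ has label~\sL{} and all unmarked pieces have label~\sR.
\item The claimed level of a piece equals that of the preceding piece of its segment, plus one if its own label is~\sL. For the first piece, $\tau(v_{i+1})$ takes the place of the preceding level.
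\item Let $\{\ell\}$ be a marked piece, and let $P\subseteq(c,\ell)$ be a piece of the same node or of an ancestor.
If $P$ has label~\sR{} and $\ell$ has label~\sL, then the claimed levels and~\eqref{eq:levels} give a number $\delta$ with $e(y,\ell)=y+\delta$ for all $y\in P$.
Call $y$ \emph{exceptional} if $y\le c+s$ or $y$ is an obstacle of~$\ell$.
We forbid this pair of labels unless $(y,\ell,y+\delta)$ is rational for all exceptional $y\in P$ and $\pi_\ell(y)=y+\delta$ for all other $y\in P$.
\item For marked pieces $\{r\}$ of the $X$-tree and $\{\ell\}$ of the $Z$-tree, we forbid that $r$ has label~\sR{} and $\ell$ has label~\sL{} unless $(r,\ell,c+\tau(\ell)-\tau(r))$ is rational.
\end{compactenum}
Each tree has $O(BM)$ pieces.
For a fixed $\ell$ in~(c), the pieces~$P$ partition $(c,\ell)$, there are $O(M)$ exceptional objects, and $\pi_\ell(y)-y$ is constant between consecutive exceptional objects.
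So one merge of two sorted lists performs all tests for~$\ell$ in $O(BM)$ time.
Hence the formula can be built in $O((BM)^2)$ time.

We apply Lemma~\ref{lem:batch}.
For every satisfiable pair of leaves, with first entries $x\in X$ and $z\in Z$, we report the swap $(x,z,c+\tau(z)-\tau(x))$.

\step{Correctness.}
By~(a), a solution for such a pair of leaves defines a plan on $[x,z]$.
By~(b) and induction outward from~$c$, all claimed levels are the true levels.
By~(c) and~(d), the plan is valid; recall that $(y,\ell,\pi_\ell(y))$ is rational if $y$ is not an obstacle.
Its outcome is the reported swap.

Conversely, take a regular plan on $[x,z]$ that respects the types.
By Lemma~\ref{lem:window}, there is a chain that starts with $z$ and consists of travelers of this plan, and likewise for~$x$.
By the same lemma, all travelers in the segments of these chains are marked.
So label and level are constant on every piece, and the level is the claimed one.
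Hence (a), (b), and~(d) hold.
Constraint~(c) holds by validity and Lemma~\ref{lem:greedy}(ii), since every non-exceptional $y$ satisfies $y>c+s\ge p$.
Thus the outcome is reported.

For a cycle and $z\ge x+n$, we report the swap only if the equation of Lemma~\ref{lem:periodic} holds.
All solutions for a given pair of leaves agree on the labels of $x$, $z-n$, $x+n$, and~$z$, and hence on their levels.
So either all these solutions are periodic or none is, and we decide which by locating four pieces in $O(\log M)$ time.
By Lemma~\ref{lem:plan}, all reported swaps are feasible.

\step{Running time.}
There are $O((|X|/M+1)(|Z|/M+1))$ pairs of trees, and each takes $O((BM)^\mu)=O(M^{\omega+\eps})$ time.
The construction of the two forests is also within the stated bound.
\end{proof}

It remains to find the types.
We may have to try many type functions on~$X$, but on average each of them concerns only a small part of~$Z$.

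\begin{proposition}\label{prop:core}
A sufficient set can be computed in $O\big((|X|+M)(|Z|+M)M^{\omega-2+\eps}\Lambda\big)$ time.
\end{proposition}

\begin{proof}
If both $c$ and $c+1$ are \sL-objects, then they become \sR-objects in the mirrored instance.
So it suffices to treat the plans in which a given $\alpha\in\{c,c+1\}$ is an \sR-object.
In such a plan, every right traveler~$v$ has level $e(\alpha,v)-\alpha+1$.
We use this formula and Lemma~\ref{lem:edge}(i) to define $\tau(v)$ for $v\in Z\setminus\{\alpha\}$.
We discard $\alpha$ from $Z$ and, here and below, all objects whose type is not in $[1,M]$.

Choose a type $j\in[1,s+1]$ with at most $|Z|/(s+1)$ objects.
Since $b\ge s+1$, each of our plans has a right traveler~$\beta$ of level~$j$.
We try every $\beta$ of type~$j$.
If $\beta$ is a traveler, then every left traveler~$r$ has level $c+j-e(r,\beta)$.
So Lemma~\ref{lem:edge}(iii) yields, in $O(|X|M)$ time, types on~$X$ that the plan respects.
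Moreover, by Lemma~\ref{lem:window}, all right travelers lie in
\[
Z_\beta=\{\beta\}\cup\{v\in Z:\tau(v)>j,\ \beta\in W(v,j)\}\cup\bigcup_{1\le i<j}W(\beta,i).
\]
We apply Lemma~\ref{lem:typed} to $X$ and $Z_\beta$, and return the union of the results over all~$\beta$.
The sets $Z_\beta$ can be computed in $O(|Z|M\Lambda)$ total time, and
\[
\sum_\beta(|Z_\beta|+M)\le 2|Z|+(2s+1+M)\frac{|Z|}{s+1}=O(|Z|).\qedhere
\]
\end{proof}

The \emph{depth} of a plan with outcome $(x,z,p)$ is its number of \sR-objects $\le p$.
This equals its number of \sL-objects $>p$.
Let $s(d)=0$ for $d\le3$, and otherwise let $s(d)$ be the power of two with $3s(d)<d\le6s(d)$.

\begin{lemma}\label{lem:depth}
A valid plan of depth~$d$ with outcome $(x,z,p)$ is regular for $s=s(d)$ and every $c$ with $|c-p|\le s$, provided that $X\cup Z$ contains its travelers.
\end{lemma}

\begin{proof}
We have $x\le p-d+1\le c<p+d\le z$.
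For $c=p$ we have $a=b=d$, and shifting $c$ by one changes one of $a$ and $b$ by one.
So $a,b\in[d-s,d+s]\subseteq[2s+1,M]$ and $|a-b|\le s$.
\end{proof}

\begin{theorem}\label{thm:agent}
On paths and cycles, all feasible swaps that involve a given agent~$I$, and hence all objects reachable for~$I$, can be computed in $O(m+k^{\omega+\eps})$ time, where $k$ is the length of the preference list of~$I$.
\end{theorem}

\begin{proof}
Let $c$ be an edge incident to~$I$.
In a valid plan whose outcome uses edge~$c$, every traveler crosses this edge by~\eqref{eq:dest}, so it is listed by~$I$.
Let $X$ and $Z$ be the objects listed by $I$ on the two sides of~$c$.
Then $|X|$, $|Z|$, and the depth~$d$ are $O(k)$.
We apply Proposition~\ref{prop:core} for each of the $O(\log k)$ possible values of $s(d)$ and keep the swaps over edge~$c$.
By Lemmas~\ref{lem:plan} and~\ref{lem:depth}, these are exactly the feasible swaps over~$c$.
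After rescaling~$\eps$, the calls take $O(k^{\omega+\eps})$ time.

We also need the first $O(k)$ obstacles of each object in $X\cup Z$.
Each greedy step either finds an obstacle or moves the object to a new agent who lists it.
So this takes $O(m+k^2)$ time in total.
\end{proof}

\section{All Objects for All Agents}\label{sec:all}

Applying Theorem~\ref{thm:agent} to every agent would take $O(n^{\omega+1+\eps})$ time.
We save on deep plans because one call of Proposition~\ref{prop:core} serves many edges.
We save on shallow plans because of the following lemma.

\begin{lemma}\label{lem:shallow}
Given $x\le p$ and $d\ge1$, we can compute in $O(nd)$ time a set of at most $2d$ objects that contains all \sR-objects in $[x,p]$ of all valid plans of depth at most~$d$ whose outcome has the form $(x,\cdot,p)$.
\end{lemma}

\begin{proof}
Let $y\in(x,p]$.
If $y$ is an \sL-object of such a plan, then $[x,y]$ contains exactly $y-e(x,y)\le d$ many \sR-objects.
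Lemma~\ref{lem:pivot} with $q=y$ computes the only possible value $\nu(y)$ of this number in $O(d)$ time; if the walk takes longer, we choose $\nu(y)$ arbitrarily.

Let $\mathcal F$ be the set of functions $f\colon[x,p]\to[1,d]$ with $f(x)=1$ such that, at every $y>x$, either $f$ \emph{rises}, meaning $f(y)=f(y-1)+1$, or $f(y)=f(y-1)=\nu(y)$.
For each of our plans, the function that counts the \sR-objects in $[x,y]$ belongs to~$\mathcal F$.
We output $x$ and all $y$ at which some $f\in\mathcal F$ rises.
A forward and a backward search through the $O(nd)$ pairs $(y,f(y))$ finds them.

The set $\mathcal F$ is closed under pointwise maxima and minima, because its members are lattice paths that can change their order only at a common point.
So, unless it is empty, it has a largest member $f^+$ and a smallest member~$f^-$.
If neither of them rises at~$y$, then every $f\in\mathcal F$ satisfies
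\[
\nu(y)=f^-(y-1)\le f(y-1)\le f(y)\le f^+(y)=\nu(y)
\]
and does not rise at~$y$.
Each of $f^+$ and $f^-$ rises at most $d-1$ times, which proves the size bound.
\end{proof}

\begin{theorem}\label{thm:all}
On paths and cycles, \RO{} can be decided for all pairs of an agent and an object in $O(n^{(3+\omega)/2+\eps})$ total time.
\end{theorem}

\begin{proof}
Say that $x$ \emph{crosses} edge~$p$ if some swap $(x,\cdot,p)$ is feasible.
The edges that $x$ crosses form an interval starting at~$x$.
By symmetry, it suffices to find the end of this interval for every~$x$.
Assume $n\ge16$ and let $d=\lfloor\sqrt n\rfloor$.
We first compute all obstacles of all objects in $O(n^2)$ time.

\step{Deep plans.}
For every power of two~$s$ with $d/6\le s\le 4n$ and every edge~$c$ divisible by~$s$, apply Proposition~\ref{prop:core} with all objects in $X\cup Z$.
By Lemma~\ref{lem:depth}, this finds the outcomes of all valid (periodic) plans of depth greater than~$d$.
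Each $s$ takes
\[
O\Big(\frac ns\cdot n^2s^{\omega-2+\eps}\log n\Big)=O\big(n^{(3+\omega)/2+\eps}\log n\big)
\]
time. Let $p_x$ be the largest edge in a reported swap $(x,\cdot,\cdot)$, or $x-1$ if there is none.

\step{Shallow plans.}
We can now decide whether $x$ crosses a given edge $p\ge x$.
If $p\le p_x$, then it does.
Otherwise, every plan that witnesses the crossing has depth at most~$d$.
Let $X$ be the set from Lemma~\ref{lem:shallow}, and let $Z$ contain all objects $>p$.
Apply Proposition~\ref{prop:core} with $c=p$ for every $s\in\{s(1),\dots,s(d)\}$.
By Lemma~\ref{lem:depth}, $x$ crosses $p$ if and only if a swap $(x,\cdot,p)$ is reported.
This test takes $O(n\,d^{\omega-1+\eps}\log^2n)$ time.

A binary search for every $x$ needs $O(n\log n)$ tests in total.
Rescaling $\eps$ gives the claimed bound.
\end{proof}

\section{Lower Bounds}

All our lower bounds come from one construction, in which two trains of objects approach each other and try to pass at a station.

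\begin{definition}
A \emph{train system} of length $D\ge2$ has left trains, right trains, and stations.
Every train has two \emph{cars} of each index $1,\dots,D-1$, called \emph{on} and \emph{off}, and any number of cars of index~$D$, called \emph{tails}.
Every left tail belongs to one station.
For every station and all $i,j\in[1,D]$ there is a \emph{rule $(i,j)$} of the form $\mathcal A\times\mathcal B$.
Here $\mathcal A$ is a set of left cars of index~$i$, and $\mathcal B$ is a set of right cars of index~$j$. Rules are empty unless specified.

A \emph{selection} for a left tail~$x$ and a right tail~$z$ consists of $x$, $z$, and one car of each index below~$D$ from each of their two trains.
The tails $x$ and $z$ are \emph{compatible} if some selection for them contains no pair from a rule of the station of~$x$.
\end{definition}

\begin{lemma}\label{lem:trains}
From a train system we can construct, in $O(n^2)$ time, a path with $n=O(\#\text{cars}+D\cdot\#\text{stations})$ agents and an edge $c_\sigma$ for every station~$\sigma$ such that the cars are objects and the following holds.
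For a left tail $x$ of station~$\sigma$, the swap $(x,z,c_\sigma)$ is feasible if and only if $z$ is a right tail compatible with~$x$.
\end{lemma}

\begin{proof}
The path consists of a \emph{left yard}, a \emph{track}, and a \emph{right yard}.
The left yard holds the left trains one after another, each ordered by decreasing index.
The right yard is built symmetrically.
The track has a block $[c_\sigma-D+1,c_\sigma+D]$ for every station~$\sigma$, and $D$ further agents at each end.

Let $r$ be a left car and let $y>r$ lie in the left yard or on the track.
Pick $r$ and one car of each smaller index from its train, without picking~$y$.
Let $\nu(r,y)$ be the number of picked cars in $[r,y)$.
This number does not depend on the choices, and it grows by $0$ or $1$ when $y$ grows by~$1$.
If $y$ lies on the track, it is the index of~$r$.
Apart from one exception, the preferences will satisfy
\begin{equation}\label{eq:transit}
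y\succ_q r\iff q\le y-\nu(r,y)\qquad\text{for all agents $q\in[r,y]$ who list $y$,}
\end{equation}
as well as the mirror image of this statement for right cars.

\step{Preference lists.}
An agent~$q$ of the left yard lists all objects of the left yard and the track.
Among the objects $y\ge q$ she prefers larger~$y$.
Each car $r<q$ is inserted into this order so that~\eqref{eq:transit} holds, which is possible since $y-\nu(r,y)$ is nondecreasing in~$y$.
The right yard is symmetric.

For a track agent~$q$, let $\sigma$ be the station whose block contains $q$ or is nearest to~$q$, and let $\delta=c_\sigma-q$.
She ranks her own object last. The other objects on her list have the following scores, where $i,j\in[1,D]$ and higher is better:
\[
\begin{array}{llll}
\text{left cars of index $i$:} & i,\qquad\qquad & \text{track object $q+i$:} & i+\tfrac12,\\[2pt]
\text{right cars of index $j$:} & j+\delta, & \text{track object $q-j$:} & j+\delta+\tfrac12.
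\end{array}
\]
The exception concerns the agents $q=c_\sigma$. Such an agent lowers the score of object $c_\sigma+D$ to $D-0.3$, and the scores of the left tails of all other stations to $D-0.4$.
Thus~\eqref{eq:transit} fails only if $q=c_\sigma$, $y=c_\sigma+D$, and $r$ is a tail of station~$\sigma$.

If left cars of index~$i$ are tied with right cars of index~$j$, let $\mathcal A\times\mathcal B$ be rule $(i,j)$ of~$\sigma$.
The tied cars are ordered from worst to best as follows: left cars outside~$\mathcal A$, cars in~$\mathcal B$, cars in~$\mathcal A$, right cars outside~$\mathcal B$.
All remaining ties are broken arbitrarily.

Now let $x$ be a left tail of~$\sigma$ and let $c=c_\sigma$.
Consider a left car of index~$i$ and a right car of index~$j$ in a selection containing~$x$.
Their scores are tied for agent $c+j-i$, and agent $c+j-i+1$ prefers the left car.
Therefore:
\begin{equation}\label{eq:cross}
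\text{their swap over edge $c+j-i$ is rational if and only if they do not form a pair of rule $(i,j)$.}
\end{equation}

\step{Compatible tails can be swapped.}
Take a selection that witnesses the compatibility of $x$ and~$z$.
Consider the plan on $[x,z]$ whose travelers with respect to~$c$ are exactly the selected cars.
Their levels are their indices, so the outcome is $(x,z,c)$.
An inversion $(r,y)$ with $y\le c$ has edge $y-\nu(r,y)\ge y-D$.
Both agents of this edge list both objects, and the exception does not apply, so the swap is rational by~\eqref{eq:transit}.
Inversions to the right of~$c$ are symmetric.
The remaining inversions are rational by~\eqref{eq:levels} and~\eqref{eq:cross}.

\step{Only compatible tails can be swapped.}
Take a valid plan with outcome $(x,z,c)$.
Since $z>c$ and $z\succ_c x$, object~$z$ is a right tail.
The first track object~$y_0$ is not listed by agent $c+1$, so it is an \sL-object.
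For $y\in(x,y_0]$, let $f(y)$ be the number of \sR-objects in $[x,y)$, and write $\nu(y)=\nu(x,y)$.
By~\eqref{eq:transit}, every \sL-object~$y$ in this range has $f(y)=\nu(y)$.
If $f(y)>\nu(y)$ for some~$y$, then $y$ is an \sR-object and $f(y+1)>\nu(y+1)$.
This would continue up to~$y_0$, a contradiction.
So $f\le\nu$.

We now scan from left to right, starting with $f(x+1)=\nu(x+1)=1$. Suppose $f(y)=\nu(y)$.
If $y$ and $y+1$ are the two cars of one index below~$D$ in the train of~$x$, then $\nu(y+1)=\nu(y+2)=\nu(y)+1$.
They cannot both be \sR-objects because $f\le\nu$.
They cannot both be \sL-objects because then $f(y+1)\ne\nu(y+1)$.
Hence $f(y+2)=\nu(y+2)$.
If $y$ is in no such pair, then $\nu(y+1)=\nu(y)$, so $y$ is an \sL-object and $f(y+1)=\nu(y+1)$.

The right yard is symmetric, so the travelers in the two yards form a selection for $x$ and~$z$.
They are the $D$ outermost travelers on each side, and both sides have equally many travelers.
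By~\eqref{eq:levels}, the selected cars of indices $i$ and $j$ are swapped over edge $c+j-i$.
By~\eqref{eq:cross}, the tails are compatible.
\end{proof}

A vertex of a graph is \emph{simplicial} if its neighbors form a clique.
A \emph{tetrahedron} in a $3$-uniform hypergraph is a set of four vertices all of whose triples are hyperedges.

\begin{theorem}\label{thm:lower}
Let $\gamma\ge2$, and consider algorithms that run in $O(n^\gamma)$ time on paths with $n$ agents.
\begin{compactenum}[(i)]
\item If one finds all feasible swaps over a given edge, then Boolean $N\times N$ matrices can be multiplied in $O(N^\gamma)$ time. Hence $\gamma\ge\omega$.
\item If one decides \RO{}, then a simplicial vertex in an $N$-vertex graph can be detected in $O(N^\gamma)$ time.
\item If one finds all objects reachable for a given agent, then a triangle in an $N$-vertex graph can be detected in $O(N^\gamma)$ time.
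\item If one finds the reachable objects of all agents, then a tetrahedron in an $N$-vertex $3$-uniform hypergraph can be detected in $O(N^{(3\gamma+1)/2})$ time.
\end{compactenum}
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:trains}.
Note that a left tail of station~$\sigma$ is reachable for agent $c_\sigma+1$ exactly when it is compatible with some right tail.
For (i)--(iii), take one station, one train on each side, and $D=N+1$. The path then has $O(N)$ agents.

(i) For matrices $P$ and~$Q$, use left tails $x_1,\dots,x_N$ and right tails $z_1,\dots,z_N$.
For $i\le N$, the rules are
\[
(D,i)\colon\{x_u:P_{ui}=1\}\times\{\text{off}\},\qquad
(i,D)\colon\{\text{off}\}\times\{z_v:Q_{iv}=1\},\qquad
(i,i)\colon\{\text{on}\}\times\{\text{on}\}.
\]
Then $x_u$ and $z_v$ are compatible if and only if $(PQ)_{uv}=0$.

(ii) Let $G$ and $H$ be graphs on $[1,N]$.
Use one left tail~$x$ and right tails $z_1,\dots,z_N$.
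The rules are
\[
(i,D)\colon\{\text{off}\}\times\{z_v:iv\in E(G)\},\qquad
(i,i)\colon\{\text{on}\}\times\{\text{off}\},\qquad
(i,j)\colon\{\text{on}\}\times\{\text{on}\}\ \text{ for }ij\in E(H).
\]
The tail $z_v$ forces both selected cars of index~$i$ to be on for every neighbor~$i$ of $v$ in~$G$, and all others may be off.
So $x$ and $z_v$ are compatible if and only if these neighbors are independent in~$H$.
If $H$ is the complement of~$G$, this says that $v$ is simplicial.

(iii) Use the train system from~(ii) with $H=G$ and with left and right exchanged.
The left tail for~$v$ is reachable for agent $c_\sigma+1$ if and only if $v$ lies in no triangle.

(iv) Let $E$ be the set of hyperedges.
By adding isolated vertices, assume $N=g^2$, and split the vertex set $[1,N]$ into $g$ groups of size~$g$.
Make every ordered pair $(U,V)$ of groups a station, and distribute the stations over $g$ train systems with $g$ stations each.
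Every system has $g$ left trains, $g$ right trains, and length $D=2N+g+1$.
At station $(U,V)$, we identify the left trains with the vertices of~$U$ and the right trains with those of~$V$.
For all $u\in U$ and $v\in V$, left train~$u$ gets a tail $x_{uv}$ that belongs to this station.
Every right train~$v$ has one tail and a private index $\iota(v)\in(2N,2N+g]$.
For $i,j\le N$ and $v'\in V$, the rules of the station are
\[
\begin{array}{rl}
(D,\iota(v'))\colon & \{x_{uv}:v\ne v'\}\times\{\text{both cars of train }v'\},\\
(D,i)\colon & \{x_{uv}:uvi\in E\}\times\{\text{all off cars}\},\\
(D,N+j)\colon & \{x_{uv}:uvj\in E\}\times\{\text{all off cars}\},\\
(i,i)\colon & \{\text{all off cars}\}\times\{\text{all on cars}\},\\
(i,N+j)\colon & \{\text{on cars of trains $u$ with }uij\in E\}\times\{\text{on cars of trains $v$ with }vij\in E\}.
\end{array}
\]
By the first rule, $x_{uv}$ can be compatible only with the tail of train~$v$.
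The next three rules force the following selected cars to be on: both cars of index~$i$ if $uvi\in E$, and the right car of index $N+j$ if $uvj\in E$.
All other selected cars may be off.
By the last rule, the two tails are therefore incompatible exactly when $uvi,uvj,uij,vij\in E$ for some $i$ and~$j$.
So there is a tetrahedron if and only if some left tail is not reachable for the agent $c_\sigma+1$ of its station.
There are $\sqrt N$ paths, each with $O(gD+g^3)=O(N^{3/2})$ agents, which gives the stated time.
\end{proof}

\section{Conclusion}

We showed that the whole reachability relation of a path or a cycle can be computed in truly subcubic time, and that one agent can learn all her possible swaps in matrix multiplication time, which is optimal.
With textbook matrix multiplication, both algorithms run in $O(n^{3+\eps})$ time.
By Theorem~\ref{thm:lower}(iii) and the subcubic equivalence of triangle detection and Boolean matrix multiplication~\cite{VW}, the exponent~$3$ is optimal for combinatorial algorithms unless Boolean matrices have a truly subcubic combinatorial multiplication algorithm.

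Two questions remain open.
First, what is the optimal exponent for all agents and all objects?
If $\theta_3$ and $\theta_4$ are the exponents of triangle and tetrahedron detection, then our results place it between $\max\{\theta_3,(2\theta_4-1)/3\}$ and $(3+\omega)/2$.
Second, is a single instance of \RO{} on a path already as hard as triangle detection?
For one instance, we have only the reduction from simplicial vertices.

\end{document}
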